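\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{A Finite BRST Action for}}

{\Large\textbf{Interacting Two-Time Physics Field Theory}}

\vskip1cm
\textbf{Abstract}
\end{center}

We give an action for interacting 2T-physics field theory in $d+2$ dimensions that is finite, is manifestly SO$(d,2)$ invariant, and yields the kinematic equations as well as the dynamical one. Earlier actions either contain a divergent overall factor or impose homogeneity on the fields by hand. Here the fields may have poles on the null cone, the integral is a residue, and the physical field has Sp$(2,R)$ ghost number one. The gauge symmetry holds off shell. For polynomial potentials the Batalin-Vilkovisky master action is obtained in closed form, with all eight components of the BRST field. After the kinematic equation is solved, the action equals the 1T action of a conformally coupled scalar, with coefficient one, for every $d>2$ and every section of the cone. Gauge classes of 2T solutions correspond one to one to 1T solutions. We prove the same equivalence in $4+2$ dimensions for Yang-Mills fields, chiral fermions and scalars with Yukawa and quartic couplings, which includes the interactions of the Standard Model. The results are classical.

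\newpage

\section{Sp$(2,R)$ gauge symmetry and the 2T action problem}

Two-time physics is obtained by gauging the Sp$(2,R)$ that acts on the phase space $(X^M,P_M)$ of a spacetime with signature $(d,2)$ \cite{BDA}. On wave functions its three generators may be taken to be
\begin{equation}
E=\tfrac12X^2,\qquad H=X\cdot\partial+\tfrac{d+2}{2},\qquad \partial^2 ,
\end{equation}
with
\begin{equation}
[H,E]=2E,\qquad [H,\partial^2]=-2\partial^2,\qquad [\partial^2,E]=2H. \label{alg}
\end{equation}
The first two constraints are kinematic. They put the field on the cone $E=0$ and fix its dependence along the null rays. The third is the wave equation. Different solutions of the kinematic constraints give different 1T theories in $(d-1)+1$ dimensions, called shadows \cite{Dirac,Bars00,BCQ}.

An action for this system should be manifestly SO$(d,2)$ invariant, should produce the kinematic equations by variation, and should be finite on fields that obey them. To our knowledge no previous action has all three properties.

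Bars and Kuo \cite{BK} constructed an interacting action from the Sp$(2,R)$ BRST operator. Their field is proportional to $\delta(X^2)$, so the interaction contains powers of $\delta(0)$. Off-shell gauge invariance rests on an assumption, stated there, about derivatives of such powers. Only half of the BRST field is kept. The 1T action emerges multiplied by $\delta(0)$ and by a divergent integral along the rays.

Bars \cite{BarsSM} removed $\delta(0)$ by placing a single $\delta(X^2)$ in the measure, and extended the theory to the Standard Model. This is the basis of the later 2T literature \cite{BCQ,BS}. The divergent integral along the rays remains. Preitschopf and Vasiliev \cite{PV} avoid that divergence with a slice fixing function, but they impose homogeneity on the fields from the start. Homogeneity is also an input in the variational principles of \cite{AM,BBGG}. The ambient BRST analysis of \cite{BG} concerns equations of motion.

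In this paper we construct an action with all three properties. For scalars it is
\begin{equation}
S=\oint\Big[\,p\cdot\big((H-2)a-Eb\big)+b\cdot\partial^2a-b\cdot b-b\cdot V'(a)\Big], \label{S}
\end{equation}
where $\oint$ is a residue integral over $d+2$ dimensions, and $a,b,p$ are the ghost number one components of the BRST field. We prove that it is gauge invariant off shell and equivalent to the 1T theory with potential $V$. We then do the same for spins $\frac12$ and $1$ in $4+2$ dimensions.

Several ingredients come from earlier work. The BRST operator, and the deformation of $\partial^2$ by the interaction, are those of \cite{BK,BarsSM}. The assignment of ghost numbers is that of open string field theory \cite{Witten,Thorn}. Formal expansions off the cone are standard in the ambient construction \cite{FG}. The physical field will be an edge mode, as in Chern-Simons theory \cite{EMSS} and in the topological actions for singletons of \cite{CJM}. What is new is the space of fields with its residue integral, and the actions built on it.

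\section{The divergence along the null rays}

Let $\kappa$ be a smooth positive function near the cone, homogeneous of degree one. We write
\begin{equation}
t=\ln\kappa,\qquad T=X\cdot\partial,\qquad w=\tfrac{d-2}{2},\qquad H-2=T+w .
\end{equation}
The section $\Sigma=\{E=0,\ \kappa=1\}$ is the 1T spacetime of a shadow. It has coordinates $x^\mu$, constant along the rays, and an induced metric $g$. The measure on the cone is
\begin{equation}
\delta(E)\,d^{d+2}X=\kappa^d\,dt\,\sqrt{-g}\,d^dx. \label{measure}
\end{equation}
We use the following known fact \cite{Dirac,GJMS,BCQ}. If $\hat a$ is smooth and homogeneous of degree $-w$, and equals $\varphi$ on $\Sigma$, then
\begin{equation}
\partial^2\hat a\,\big|_{E=0}=\kappa^{-w-2}\,\Box_c\varphi,\qquad
\Box_c=\nabla_g^2-\frac{d-2}{4(d-1)}R(g). \label{box}
\end{equation}
The flat shadow is $\kappa=X^{+'}$, where $X^2=-2X^{+'}X^{-'}+X^\mu X_\mu$.

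A Lagrangian that is homogeneous of degree $-d$, integrated with (\ref{measure}), gives the 1T action times $\int dt$. One might try to cure this by making the Lagrange multipliers fall off along the rays. That changes the spectrum. The free Lagrangian of \cite{BK} is
\begin{equation}
\bar\phi_{22}Q_{11}\phi_0-2\bar\phi_{12}Q_{12}\phi_0+\bar\phi_{11}Q_{22}\phi_0+h.c.,
\end{equation}
with $Q_{11}=E$, $Q_{12}=H/2i$ and $Q_{22}=-\frac12\partial^2$. The first two multipliers enforce $\phi_0=\delta(E)\kappa^{-w}\varphi(x)$. For smooth $\phi_{11}$ the remaining action is proportional to
\begin{equation}
\int_\Sigma\sqrt{-g}\;\bar{\varphi}_1\,\Box_c\varphi+h.c.,\qquad
\varphi_1(x)=\int dt\;\kappa^w\phi_{11}\big|_{E=0}.
\end{equation}
The gauge transformation $\delta\phi_{11}=E\Lambda_{12}+\frac i2(H-2)\Lambda_{11}$ changes the integrand of $\varphi_1$ by $\frac i2\partial_t(\kappa^w\Lambda_{11})$. So if multipliers and parameters fall off, $\varphi_1$ is a second gauge invariant scalar, and the kinetic matrix of $(\varphi,\varphi_1)$ is indefinite. The gauge $\phi_{11}\propto\phi_0$ used in \cite{BK} corresponds to infinite $\varphi_1$. A finite theory with a single scalar therefore needs a different space of fields.

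\section{Fields with poles on the cone}

\subsection{The residue integral}

We consider functions $f=u/E^k$, with $u$ smooth near the cone and $k$ any integer. Two of them are identified if they have the same Laurent expansion in $E$ at the cone. The space of fields $\F$ consists of those $f$ that satisfy two boundary conditions:
\begin{itemize}
\item $f$ vanishes for sufficiently small $\kappa$;
\item $f$ has no pole for sufficiently large $\kappa$.
\end{itemize}
The two thresholds depend on $f$, and are required to be uniform on compact sets of $x$. No homogeneity or growth condition is imposed. We say \emph{far out} for the region of large $\kappa$ in which none of the fields under discussion has a pole.

Two choices of $\kappa$ have a bounded ratio on compact sets of $x$. Hence $\F$ does not depend on the choice and is SO$(d,2)$ invariant. It is closed under derivatives, under products, and under multiplication by smooth functions. In particular powers of singular fields are well defined. Multiplication by $E$ is injective on $\F$. Its image consists of the fields that vanish far out on the cone.

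We define the integral to be zero on functions without a pole, and
\begin{equation}
\oint\frac{u}{E^{k+1}}=\frac{(-1)^k}{k!}\int d^{d+2}X\;\delta^{(k)}(E)\,u,\qquad k\ge0 . \label{res}
\end{equation}
This is consistent because $E\delta^{(k+1)}(E)=-(k+1)\delta^{(k)}(E)$. In coordinates $(t,E,x)$ it is the residue at $E=0$, integrated over $t$ and $x$. The $x$ integral is treated as in any field theory: either $\Sigma$ is compact, or the fields or variations being integrated have compact support in $x$.

The integral has three properties on $\F$.
\begin{itemize}
\item It is finite, since the polar part of a field has compact support along each ray.
\item It satisfies $\oint\partial_Mf=0$. Indeed the map $u/E^{k+1}\mapsto(-1)^k\delta^{(k)}(E)u/k!$ commutes with $\partial_M$, and its image is a distribution of compact support. Thus $E$ and $\partial^2$ are symmetric and $H$ is antisymmetric.
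\item The pairing $\oint ff'$ is nondegenerate. The leading Laurent coefficient of $f$ is detected by a bump function times a power of $E$.
\end{itemize}

\subsection{A flux formula}

All reductions to 1T actions will follow from one identity. Suppose that $L,Y\in\F$ satisfy
\begin{equation}
(T+d)L=EY. \label{LY}
\end{equation}
Far out $Y$ has no pole, so on the cone $L=\kappa^{-d}\ell(x)$ there. We claim that
\begin{equation}
\oint Y=\int_\Sigma d^dx\,\sqrt{-g}\;\ell . \label{flux}
\end{equation}
To see this, rewrite (\ref{LY}) as $Y=\partial_M(X^ML/E)$. The field $L/E$ need not belong to $\F$, because it can have a pole far out. Let $\vartheta(t)$ drop smoothly from $1$ to $0$ in the far region. Then $\vartheta L/E\in\F$, and
\begin{equation}
\oint Y=\oint\vartheta Y=-\oint\frac{\vartheta'L}{E}=-\int dt\,\vartheta'\int_\Sigma d^dx\sqrt{-g}\;\ell ,
\end{equation}
which is (\ref{flux}). The function $\vartheta$ resembles the slice fixing function of \cite{PV}, but it occurs only in this proof and not in the action.

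\section{BRST operator on the new space of fields}

With ghosts $c^1,c^2,c^3$ for $E,H,\partial^2$, the BRST operator of (\ref{alg}) is
\begin{equation}
Q=c^1E+c^2H+c^3\partial^2+2c^1c^2\frac{\partial}{\partial c^1}+2c^1c^3\frac{\partial}{\partial c^2}+2c^2c^3\frac{\partial}{\partial c^3}.
\end{equation}
It acts on polynomials in the ghosts with coefficients in $\F$. On a field of ghost number one, $\Phi_1=c^1a+c^2b+c^3p$, it gives
\begin{equation}
Q\Phi_1=-c^1c^2\,C+c^1c^3\big(Ep-\partial^2a+2b\big)+c^2c^3\big((H+2)p-\partial^2b\big), \label{Qphi}
\end{equation}
where
\begin{equation}
C=(H-2)a-Eb .
\end{equation}

\subsection{Solution of the kinematic equation}\label{kin}

Let $C=0$. Far out $b$ has no pole, so $(T+w)a=0$ on the cone there. Hence
\begin{equation}
a\big|_{E=0}=\kappa^{-w}\varphi(x)\qquad\text{far out}. \label{edge}
\end{equation}
Homogeneity thus follows from a field equation. Both $C$ and $\varphi$ are unchanged by $\delta a=E\lambda$, $\delta b=H\lambda$ with $\lambda\in\F$.

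Let $\hat a$ be a smooth homogeneous extension of $\varphi$ of degree $-w$. Let $\theta(t)$ be a smooth step, equal to $0$ for small $t$ and $1$ for large $t$. The field $a-\theta\hat a$ vanishes far out on the cone, so it equals $E\lambda$ with $\lambda\in\F$. Subtracting $(E\lambda,H\lambda)$ from $(a,b)$, and using $C=0$, we reach the gauge
\begin{equation}
a=\theta\,\hat a,\qquad b=\frac{\theta'\,\hat a}{E}. \label{gauge}
\end{equation}
Conversely, (\ref{gauge}) belongs to $\F$ and solves $C=0$ for any $\varphi$. So the solutions of $C=0$, modulo $\lambda$, correspond one to one to off-shell 1T fields.

\subsection{BRST cohomology}

We show that the cohomology of $Q$ is $\ker\Box_c$ at ghost number one, $\mathrm{coker}\,\Box_c$ at ghost number two, and zero at ghost numbers zero and three. This is the content of one 1T scalar and its antifield.

The terms containing $c^3$ form a subcomplex. Up to signs, the quotient by it and the subcomplex itself are the cases $s=0$ and $s=2$ of
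\begin{equation}
\F\to\F^2\to\F,\qquad \lambda\mapsto\big(E\lambda,(H+s)\lambda\big),\qquad (a,b)\mapsto(H+s-2)a-Eb .
\end{equation}
The first map is injective. The second is surjective. To reach a given $r\in\F$, place the step $\theta$ far out and set $b=(\theta-1)r/E$. Then solve $(H+s-2)a=\theta r$, whose right side is smooth, by integrating along the rays from small $\kappa$.

By the argument of section \ref{kin}, the cohomology in the middle consists of the functions on the cone that are homogeneous of degree $-w-s$. Inserting (\ref{gauge}) in (\ref{Qphi}) and using (\ref{box}) shows that the connecting map between the two complexes is $\Box_c$. The long exact sequence gives the stated result.

\section{Action principle}

From here on the fields are real and may carry an internal index, contracted with a dot. A complex scalar counts as two real ones.

\subsection{Free action}

It was observed in \cite{BK} that $\int\Phi Q\Phi$ loses the dilatation generator when $\Phi$ is real. The remedy is to use the automorphism of (\ref{alg}) that reverses $E$ and $\partial^2$. We define
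\begin{equation}
\bar\Phi(c^1,c^2,c^3)=\Phi(-c^1,c^2,-c^3),\qquad \int d^3c\;c^1c^2c^3=1 .
\end{equation}
From (\ref{Qphi}) and integration by parts,
\begin{align}
\tfrac12\oint\!\int d^3c\;\bar\Phi_1\cdot Q\Phi_1
&=\tfrac12\oint\Big[p\cdot C-a\cdot\big((H+2)p-\partial^2b\big)-b\cdot\big(Ep-\partial^2a+2b\big)\Big]\nonumber\\
&=\oint\big[p\cdot C+b\cdot\partial^2a-b\cdot b\big]. \label{free}
\end{align}
Varying $a,b,p$ gives precisely the three components of $Q\Phi_1=0$.

\subsection{Interacting action and gauge symmetry}\label{inter}

Let $V$ be homogeneous of degree $2d/(d-2)$. We first take it to be a polynomial, which allows interactions in $d=3,4,6$. The general case is treated in section \ref{anyd}. Adding $-b\cdot V'(a)$ to (\ref{free}) gives the action (\ref{S}). We prove that it is invariant, for arbitrary off-shell fields, under
\begin{equation}
\delta a=E\lambda,\qquad \delta b=H\lambda,\qquad \delta p=\big(\partial^2-V''(a)\big)\lambda . \label{delta}
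\end{equation}

Since $V'$ has degree $(d+2)/(d-2)$, the chain rule and (\ref{alg}) give
\begin{equation}
H\big(\partial^2a-V'(a)\big)=\big(\partial^2-V''(a)\big)(H-2)a. \label{chain}
\end{equation}
There is no anomalous term, because products in $\F$ obey the Leibniz rule. The constraint $C$ is invariant. Using $\partial^2E\lambda=E\partial^2\lambda+2H\lambda$, the other terms vary as
\begin{align}
\delta\oint b\cdot\big(\partial^2a-b-V'\big)
&=\oint\Big[H\lambda\cdot(\partial^2a-V')+Eb\cdot(\partial^2-V'')\lambda\Big]\nonumber\\
&=-\oint\big((\partial^2-V'')\lambda\big)\cdot C .
\end{align}
This cancels $\oint\delta p\cdot C$, so $\delta S=0$. The finite transformation shifts $a$ and $b$ as in (\ref{delta}), and shifts $p$ by
\begin{equation}
\partial^2\lambda-\frac{V'(a+E\lambda)-V'(a)}{E}\;\in\F . \label{finite}
\end{equation}

The symmetry also fixes the form of the coupling. Replace $V'$ by any polynomial $W(a)$, keep $\delta a$ and $\delta b$, and allow any $\delta p$. When $C=0$ the variation is
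\begin{equation}
\delta S=\oint\lambda\cdot\Big[(W'-W'^{\,\mathsf T})Eb+\tfrac{d+2}{2}W-w\,W'a\Big].
\end{equation}
The values of $a$ and $Eb$ at a point are independent. So $W$ must be a gradient and must be homogeneous of degree $(d+2)/(d-2)$.

\subsection{Master action}

The other five components of the BRST field are the anticommuting ghost $\lambda$ and the antifields,
\begin{equation}
\Phi=\lambda+c^1a+c^2b+c^3p+c^2c^3a^*+c^1c^3b^*+c^1c^2p^*+c^1c^2c^3\lambda^* .
\end{equation}
The complete interacting action is
\begin{equation}
S_{BV}=\oint\!\int d^3c\left[\frac12\,\bar\Phi\cdot Q\Phi+c^1c^3\,\Phi\cdot V'\!\left(\frac{\partial\Phi}{\partial c^1}\right)\right]. \label{BV}
\end{equation}
In the second term only $\lambda+c^2b$ survives in $\Phi$, and only $a+c^2p^*$ in $\partial\Phi/\partial c^1$. Expanding both terms gives
\begin{equation}
S_{BV}=S+\oint\Big[a^*\cdot E\lambda+b^*\cdot H\lambda+p^*\cdot\big(\partial^2-V''(a)\big)\lambda\Big].
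\end{equation}
For an action linear in the antifields, the master equation \cite{BV} says that $S$ is invariant under the transformation $\delta$ read off from those terms, and that $\delta^2=0$. Invariance was proved above. Since $\delta\lambda=0$, the only nontrivial case of nilpotency is
\begin{equation}
\delta^2p_i=-E\,V'''_{ijk}(a)\,\lambda^j\lambda^k=0 ,
\end{equation}
which holds because $V'''$ is symmetric and $\lambda$ anticommutes. Hence $(S_{BV},S_{BV})=0$. This supplies the interacting theory for the full field $\Phi$, which was left open in \cite{BK}.

\section{The emergent 1T field theory}

\subsection{The action}

The multiplier $p$ imposes $C=0$. Consider
\begin{equation}
L=\tfrac12\,a\cdot(\partial^2a-2b)-V(a).
\end{equation}
When $C=0$ we have $(T+w)a=Eb$ and $H\partial^2a=E\partial^2b+2Hb$. Therefore $(T+d)L=EY$ with
\begin{equation}
Y=\tfrac12\big(b\cdot\partial^2a+a\cdot\partial^2b\big)-b\cdot b-b\cdot V'(a),
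\end{equation}
and $\oint Y=S$. In the gauge (\ref{gauge}) the field $b$ vanishes far out. The flux formula and (\ref{box}) then give
\begin{equation}
S\big|_{C=0}=\int_\Sigma d^dx\sqrt{-g}\left[\tfrac12\,\varphi\cdot\Box_c\varphi-V(\varphi)\right]. \label{1T}
\end{equation}
The left side does not involve $\kappa$. So all shadows have the same finite action, with no normalization to adjust.

It is easy to check (\ref{1T}) in the flat shadow, with $\hat a$ independent of $E$ at fixed $\kappa,x$. Then $b\cdot b$ has no residue and $\partial^2a=\theta\kappa^{-w-2}\Box\varphi$. With $\nu=2d/(d-2)$,
\begin{equation}
S=\int d^dx\int dt\,\Big[\theta'\theta\;\varphi\cdot\Box\varphi-\theta'\theta^{\nu-1}\,\nu V(\varphi)\Big]. \label{check}
\end{equation}
The $t$ integrals supply the factors $1/2$ and $1/\nu$. In \cite{BK} the relative coefficient required an additional potential and a tuned gauge parameter.

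Sources can be included covariantly. If $j$ is smooth and $Hj=0$, then $\oint j\cdot b$ is gauge invariant off shell. By (\ref{gauge}) it reduces to $\int_\Sigma\sqrt{-g}\,j\cdot\varphi$.

\subsection{The solutions}

We now show that solutions of the 2T theory, modulo (\ref{delta}), correspond one to one to solutions of $\Box_c\varphi=V'(\varphi)$. The field equations of (\ref{S}) are
\begin{align}
(H-2)a&=Eb, \label{e1}\\
Ep&=\partial^2a-2b-V'(a), \label{e2}\\
(H+2)p&=\big(\partial^2-V''(a)\big)b. \label{e3}
\end{align}
The last one follows from the first two. Indeed, by (\ref{chain}),
\begin{equation}
E(H+2)p=HEp=(\partial^2-V'')Eb-2Hb=E(\partial^2-V'')b .
\end{equation}

Eq.(\ref{e1}) determines $(a,b)$ in terms of $\varphi$, up to a gauge transformation. Eq.(\ref{e2}) then determines $p$ uniquely. This $p$ belongs to $\F$ if and only if the right side of (\ref{e2}) vanishes far out on the cone. In the gauge (\ref{gauge}) that right side equals
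\begin{equation}
\kappa^{-w-2}\big(\Box_c\varphi-V'(\varphi)\big)
\end{equation}
there. This proves the correspondence. In particular the multiplier $p$ carries no degree of freedom, and the second scalar of section 2 does not appear.

\subsection{General $d$ and curved backgrounds}\label{anyd}

For any $d>2$, let $V$ be homogeneous of degree $2d/(d-2)$ and twice continuously differentiable. An example is the potential $(\bar\varphi\varphi)^{d/(d-2)}$ of \cite{BK}. We restrict $a$ to have no pole, and $b$ and $\lambda$ to have at most simple poles. Then $C$ is smooth, and only the polar part of $p$ enters the action. So we regard $p$, through (\ref{res}), as a distribution on the cone with compact support along the rays. The terms containing $V$ are defined by
\begin{equation}
\oint b\cdot V'=\int\delta(E)\,(Eb)\cdot V',\qquad
\oint C\cdot V''\lambda=\int\delta(E)\,C\cdot V''(E\lambda),
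\end{equation}
and involve $a$ only on the cone.

The proof of gauge invariance differentiates $V'(a)$ once, along a ray, so it remains valid. The transformation to (\ref{gauge}) respects the restrictions on the poles. The potential term in (\ref{1T}) is given by the $t$ integral in (\ref{check}), and the free part is unchanged.

Varying $b$ identifies $p$ with the polar part of $(\partial^2a-2b-V')/E$. This has compact support along the rays exactly when $\Box_c\varphi=V'(\varphi)$. The equation for $a$ follows from the other two by gauge invariance, since $E\lambda$ can be any smooth function of compact support. Hence (\ref{1T}) and the correspondence of solutions hold for all $d>2$.

Flatness was used only through (\ref{alg}), (\ref{measure}) and (\ref{box}). The first two hold for any metric with a vector field obeying $\nabla_MX_N=g_{MN}$. The third holds for the Fefferman-Graham ambient metric of any conformal structure \cite{FG,GJMS}, which can be chosen to have such a vector field. The scalar results therefore hold on an arbitrary curved 1T background.

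\section{Spinors and gauge fields in $4+2$ dimensions}

We now take $d=4$ and work on the Minkowski patch $\kappa=X^{+'}>0$. The gauge group is compact and connected. We write $D=\partial+A$ and $\T=X\cdot D$, and absorb the gauge couplings in the invariant product on the Lie algebra.

The scalars $a$ are in a real orthogonal representation, with an invariant quartic potential $V$. The SO$(4,2)$ spinors $\psi$ are in unitary representations, which may differ for the two chiralities. The conjugate $\bar\psi$ is defined so that the $\Gamma^M$ are self-adjoint. The Yukawa matrix $y(a)$ is linear in $a$, is gauge covariant, and acts on internal indices.

\subsection{The action}

Each field has a partner and a multiplier, all with components in $\F$:
\begin{equation}
\mathbf a=(a,\psi,A_M),\qquad \mathbf b=(b,\beta,B_M),\qquad \mathbf p=(p,\pi,P_M).
\end{equation}
With $G_{MN}=F_{MN}-X_MB_N+X_NB_M$, the kinematic constraints are
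\begin{equation}
C=(\T+1)a-Eb,\qquad C_\psi=(\T+2)\psi-\slashed X\beta,\qquad C_N=X^MG_{MN}. \label{cons}
\end{equation}
The action is
\begin{equation}
S=\oint\Big[p\cdot C+P^N\!\cdot C_N+(\bar\pi C_\psi+h.c.)+Y\Big],\qquad Y=Y_0+Y_1+(Y_{1/2}+h.c.), \label{SM}
\end{equation}
where, with $\Gamma^{MN}=\frac12[\Gamma^M,\Gamma^N]$,
\begin{align}
Y_0&=\tfrac12\big(b\cdot D^2a+a\cdot D^2b\big)-b\cdot b-b\cdot V'(a)+2a\cdot B^MD_Ma-a\cdot(X\!\cdot\!B)b,\\
Y_1&=-2G^{MN}\!\cdot D_MB_N,\\
Y_{1/2}&=2\bar\beta\big(\slashed D\psi-2\beta-y(a)\psi\big)-2\bar\psi\big(\slashed D+y(a)\big)\beta\nonumber\\
&\quad+2\bar\psi\,\Gamma^{MN}X_MB_N\psi-\bar\psi\slashed Xy(b)\psi .
\end{align}
It is finite, and manifestly invariant under SO$(4,2)$ and under smooth Yang-Mills transformations that are trivial at small $\kappa$. We will show that it reduces to the $3+1$ action, and that gauge classes of solutions of the two theories correspond one to one.

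Below, a polynomial means a polynomial in the fields, the gauge parameters and their derivatives, with smooth coefficients. The sign $\approx$ means equality up to polynomial multiples of the constraints and of their derivatives.

In the coordinates $(t,E/\kappa^2,x)$ we have $T=\partial_t$. The constraints can be solved for $\partial_ta$, $\partial_t\psi$ and $\partial_tA_i$ with $i\neq t$, while $C_t$ vanishes identically. So the constraints and their derivatives can replace, as independent variables, all derivatives of $a,\psi,A_i$ that contain $\partial_t$. The change of variables is polynomial and is triangular in the number of $t$ derivatives. This standard device \cite{BBH} has two consequences:
\begin{itemize}
\item[(i)] if $Ef\approx0$, then $f\approx0$;
\item[(ii)] if $f$ vanishes at $E=0$ whenever the constraints hold, then $f\approx EZ$ for a polynomial $Z$.
\end{itemize}

\subsection{Reduction to $3+1$ dimensions}

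We first verify that $(T+4)L\approx EY$ for
\begin{equation}
L=\tfrac12a\cdot(D^2a-2b)-V(a)-\tfrac14G_{MN}\!\cdot G^{MN}
+\Big[\bar\psi\slashed X\big(\slashed D\psi-2\beta-y(a)\psi\big)+h.c.\Big].
\end{equation}
We need the commutator
\begin{equation}
[\T,D_M]=-D_M+K_M,\qquad K_M=X^NF_{NM}\approx2EB_M-X_M\,X\!\cdot\!B .
\end{equation}
The constraints then give
\begin{align}
(\T+3)(D^2a-2b)&\approx ED^2b+2K^MD_Ma+(D^MK_M)a, \label{i1}\\
(\T+3)(\slashed D\psi-2\beta)&\approx-\slashed X\slashed D\beta+\slashed K\psi, \label{i2}\\
(\T+2)G&\approx2E\,DB-dE\wedge\iota_TDB. \label{i3}
\end{align}
In (\ref{i2}) we used $\{\slashed D,\slashed X\}=2\T+6$. In (\ref{i3}) we used form notation, Cartan's formula and the Bianchi identity $DG=dE\wedge DB$.

Gauge generators act antisymmetrically on $a$. So the last term of (\ref{i1}) drops out against $a$, and
\begin{equation}
a\cdot K^MD_Ma\approx E\big[2a\cdot B^MD_Ma-a\cdot(X\!\cdot\!B)b\big].
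\end{equation}
This gives $EY_0$. Eq.(\ref{i2}) gives $EY_{1/2}$, because $\slashed X^2=2E$ and $\slashed X\slashed K\approx2E\,\Gamma^{MN}X_MB_N$. The last term of (\ref{i3}) drops out against $G$, because $\iota_TG\approx0$, and the first gives $EY_1$.

Next we evaluate $L$ on the cone. In components $(+',-',\mu)$ let
\begin{equation}
n=(1,\tfrac12x^2,x^\mu),\qquad m=(0,1,0),\qquad e_\mu=\partial_\mu n,\qquad X=\kappa n-\frac E\kappa\,m .
\end{equation}
In the coordinates $(\kappa,E,x)$,
\begin{equation}
D_M=-m_MD_\kappa+X_MD_E+\kappa^{-1}e^\mu_MD_\mu,\qquad \T=\kappa D_\kappa+2ED_E .
\end{equation}
At $E=0$ the equation $D_EC=0$ reads $\kappa D_ED_\kappa a+3D_Ea=b$. Also $\slashed n\slashed m\slashed n=-2\slashed n$, and $\iota_TG=0$ removes the components of $G$ with an index $\kappa$. Hence at $E=0$ the constraints imply
\begin{align}
D^2a-2b&=\kappa^{-2}D^\mu D_\mu a+\kappa F_{\kappa E}\,a, \label{r1}\\
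\slashed X(\slashed D\psi-2\beta)&=\slashed n\big(\slashed e^\mu D_\mu+2\slashed m\big)\psi, \label{r2}\\
G_{MN}\!\cdot G^{MN}&=\kappa^{-4}F_{\mu\nu}\!\cdot F^{\mu\nu}.
\end{align}
The last term of (\ref{r1}) again drops out against $a$.

For the spinor let $U=1+\frac12\slashed m\,x^\mu\Gamma_\mu$ and $n_0=n|_{x=0}$. Then $U\slashed n_0U^{-1}=\slashed n$ and $U\Gamma_\mu U^{-1}=\slashed e_\mu$. Moreover $\Gamma^\mu U^{-1}\partial_\mu U=-2\slashed m$, which cancels the last term of (\ref{r2}). Setting $a=\kappa^{-1}\varphi$ and $\psi=\kappa^{-2}U\chi$, we find $L=\kappa^{-4}\ell$ on the cone, with
\begin{equation}
\ell=\tfrac12\varphi\cdot D^\mu D_\mu\varphi-V(\varphi)-\tfrac14F_{\mu\nu}\!\cdot F^{\mu\nu}
+\Big[\bar\chi\,\slashed n_0\big(\Gamma^\mu D_\mu-y(\varphi)\big)\chi+h.c.\Big]. \label{ell}
\end{equation}
Only the class of $\chi$ modulo the image of $\slashed n_0$ enters. This class is a $3+1$ spinor, on which $\bar\chi\slashed n_0\chi$ is the Dirac product. So (\ref{ell}) is the usual $3+1$ Lagrangian.

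Far out on the cone, the constraints say that $F_{\kappa\mu}$, $D_\kappa\varphi$ and $\slashed n_0D_\kappa\chi$ vanish. In the gauge $A_\kappa=0$ the fields in (\ref{ell}) therefore depend only on $x$ there. By the flux formula,
\begin{equation}
S=S_{3+1}\equiv\int d^4x\;\ell\qquad\text{when the constraints hold}. \label{S4}
\end{equation}

Every $3+1$ configuration occurs. Take $\hat a=\varphi/\kappa$, $\hat\psi=\kappa^{-2}U\chi$ and $\hat A=A_\mu dx^\mu$. Then the constraints are solved by
\begin{equation}
\mathbf a=\theta\,(\hat a,\hat\psi,\hat A),\qquad
\mathbf b=\frac{\theta'}{2E}\,\big(2\hat a,\ \slashed X\hat\psi,\ \hat A\big). \label{lift}
\end{equation}

\subsection{Gauge symmetry}

The transformations (\ref{delta}) generalize to
\begin{align}
\delta a&=E\lambda, & \delta b&=(\T+3)\lambda+\rho\,a,\nonumber\\
\delta\psi&=\slashed X\xi, & \delta\beta&=(\T+3)\xi+\tfrac12\rho\,\slashed X\psi, \label{deltaSM}\\
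\delta A_M&=E\lambda_M+X_M\mu, & \delta B_M&=\lambda_M+\tfrac12X^N(D_N\lambda_M-D_M\lambda_N)-D_M\mu+X_M\sigma,\nonumber
\end{align}
where $\rho=X^M\lambda_M+2\mu$ and all parameters are in $\F$. Using $\delta\T=E\rho$, one checks that the three constraints are exactly invariant. We now construct a $\delta\mathbf p$ that makes (\ref{SM}) invariant off shell.

At $E=0$ the transformations do not change $\varphi$, $A_\mu$ or $\slashed n_0\chi$, so they do not change (\ref{ell}). By (ii), $\delta L\approx EZ$ for a polynomial $Z$. Then
\begin{equation}
E\,\delta Y\approx(T+4)(EZ)=E\,\partial_M(X^MZ).
\end{equation}
By (i), $\delta Y$ is the sum of $\partial_M(X^MZ)$ and of polynomial multiples of derivatives of the constraints. Since $Z\in\F$, the first term integrates to zero. After integration by parts the rest is a sum of constraints times polynomials. We define $\delta\mathbf p$ to be minus those polynomials. It belongs to $\F$, and $\delta S=0$.

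There is also the symmetry $\delta P_M=X_M\zeta$, due to $X^NC_N=0$. For fixed parameters $\delta\mathbf a$ is constant, $\delta\mathbf b$ depends only on $\mathbf a$, and $\delta\mathbf p$ depends only on $\mathbf a$ and $\mathbf b$. So the transformations integrate to finite polynomial transformations of $\F$.

\subsection{The solutions}

Let $J_b,J_\beta,J_B$ be the variational derivatives of $\oint Y$ with respect to $b,\bar\beta,B$. The equations for $\mathbf b$ are
\begin{equation}
Ep=J_b,\qquad \slashed X\pi=J_\beta,\qquad 2EP_M-X_M\,X\!\cdot\!P=(J_B)_M .
\end{equation}
Invariance under $\sigma$ implies $X\cdot J_B\approx0$. So when the constraints hold, the general solution is
\begin{equation}
p=\frac{J_b}{E},\qquad \pi=\frac{\slashed XJ_\beta}{2E},\qquad P_M=\frac{(J_B)_M}{2E}+X_M\zeta . \label{mult}
\end{equation}
The equations for $\mathbf a$ then hold automatically. This is because the Noether identities of $\lambda,\xi,\lambda_M$ express them, multiplied by $E$ or $\slashed X$, in terms of the other equations. The only remaining requirement is that (\ref{mult}) belong to $\F$ for some $\zeta$. This means that, far out on the cone,
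\begin{equation}
J_b=0,\qquad \slashed XJ_\beta=0,\qquad (J_B)_M\propto X_M . \label{reg}
\end{equation}

We claim that (\ref{reg}) is equivalent to the $3+1$ field equations. Take a variation $(\delta\mathbf a,\delta\mathbf b)$ of the form (\ref{lift}), with the step $\theta$ far out. Let the hatted fields now be smooth, of compact support in $x$, and subject to
\begin{equation}
(\T+1)\hat a=0,\qquad(\T+2)\hat\psi=0,\qquad(\T+1)\hat A_M=0,\qquad X\cdot\hat A=0 .
\end{equation}
Their values on any one far section are arbitrary, apart from the last condition. They produce every compactly supported variation of the $3+1$ fields. The variation preserves the constraints, so $\delta S_{3+1}=\delta\oint Y$ by the flux formula. The terms with $\delta\mathbf a$ have no pole and do not contribute. Therefore
\begin{equation}
\delta S_{3+1}=\int dt\,\theta'\int d^4x\;\kappa^4\Big[\hat a\cdot J_b+\tfrac12\hat A\cdot J_B+\tfrac12\big(\bar{\hat\psi}\slashed XJ_\beta+h.c.\big)\Big]_{E=0}.
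\end{equation}
Since $\theta'$ is an arbitrary bump of unit integral, the $x$ integral equals $\delta S_{3+1}$ on every far section. It vanishes for all hatted fields exactly when (\ref{reg}) holds, which proves the claim. Together with (\ref{lift}), this shows that every 2T solution gives a $3+1$ solution and that every $3+1$ solution is obtained.

It remains to show that two 2T solutions with gauge equivalent $3+1$ fields are gauge equivalent. The patch is contractible and the group is connected. So a Yang-Mills transformation, trivial at small $\kappa$, makes $a$, $\slashed X\psi$ and the pull-back of $A$ agree far out on the cone. The difference of the two fields $\mathbf a$ then has the form $(E\lambda,\slashed X\xi,E\lambda_M+X_M\mu)$ with parameters in $\F$, and is removed by (\ref{deltaSM}). After that the constraints fix $\mathbf b$ up to $\sigma$, and (\ref{mult}) fixes $\mathbf p$ up to $\zeta$. This completes the proof.

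Choosing the group SU$(3)\times$SU$(2)\times$U$(1)$, with quarks, leptons, the Higgs doublet and the dilaton of \cite{BarsSM}, gives a finite $4+2$ action for the gauge, Yukawa and quartic interactions of the Standard Model.

\section{Comments}

The infinite factors in 2T field theory can be removed without giving up manifest SO$(d,2)$ symmetry or the derivation of the kinematic equations from the action. Poles take the place of delta functions, so the fields can be multiplied and $\delta(0)$ never arises. Once the constraints hold, the Lagrangian is a total derivative along the rays, so the infinite length of a ray never enters. What remains is the flux at large $\kappa$, which is the 1T action.

The two boundary conditions are part of the definition of the theory. They are SO$(d,2)$ invariant and select no shadow. Under them the field $a$ can be gauged away in any bounded range of $\kappa$, and the physical field is the edge value (\ref{edge}). Equivalently it is measured by the gauge invariant integral $\oint j\cdot b$ along the rays.

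Our results have some limits. The master action (\ref{BV}) was constructed for scalars with polynomial potentials. For spins $\frac12$ and $1$ we proved gauge invariance and equivalence, but we gave $\delta\mathbf p$ by a finite procedure and not in closed form. We have not derived (\ref{SM}) from an OSp$(N|2)$ BRST operator. Gravity appears only as a background for scalars.

Everything above is classical. The action is now a finite functional on a specified space of fields, so the quantum master equation for (\ref{BV}) can be posed. Since the 1T theory has a running coupling, it would be interesting to see how its scale anomaly appears there.

\end{document}
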